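\documentclass[3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Bo}{\mathcal B}
\newcommand{\No}{\mathcal N}
\newcommand{\So}{\mathcal S}
\newcommand{\To}{\mathcal T}
\newcommand{\Uo}{\mathcal U}
\newcommand{\Om}{\Omega}
\newcommand{\rmd}{\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Exact inversion of circular means and the wave equation\\
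on all bounded convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal back-projection formula reconstructs a function from wave data, or from circular means, on the boundary of a smooth convex domain $\Om\subset\R^2$ up to an error operator $\K_\Om$. This operator is known to vanish only for ellipses. We prove that for every bounded convex planar domain, smooth or not, $\K_\Om$ is skew-adjoint on $L^2(\Om)$ and has norm at most $\pi$. The error can therefore always be removed. We obtain an exact inversion series, built from circular means and back-projections alone, whose coefficients and geometric rate of convergence are the same for all domains. If $\Om$ has a corner, then $\K_\Om$ is not compact and has norm at least $1/4$. For functions supported away from the boundary we obtain an exact series on every bounded convex domain in every dimension.
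\end{abstract}

\begin{keyword}
Circular means \sep wave equation \sep universal back-projection \sep convex domain \sep photoacoustic tomography.

\medskip
\MSC 35L05 \sep 44A12 \sep 52A10 \sep 65R32.
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Let $\Om\subset\R^2$ be a bounded convex domain, with no regularity required of its boundary. For a function $f$ that is zero outside $\Om$, consider the Cauchy problem
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
(\partial_t^2-\Delta_x)u(x,t)&=0 &&\text{for }(x,t)\in\R^2\times(0,\infty),\\
u(x,0)&=f(x) &&\text{for }x\in\R^2,\\
(\partial_tu)(x,0)&=0 &&\text{for }x\in\R^2.
\end{aligned}
\right.
\end{equation}
The inverse problem treated here asks for $f$, given $u$ on $\partial\Om\times(0,\infty)$. Equivalent data are the averages of $f$ over all circles centered on $\partial\Om$. The problem occurs in photoacoustic and thermoacoustic tomography with integrating line detectors \cite{Bur07,KucKun08}.

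A widely used reconstruction method is the universal back-projection formula, which goes back to Xu and Wang \cite{XuWan05}. Haltmeier \cite{Hal13} proved that on a smooth convex planar domain it returns $f-\K_\Om f$, with an explicit integral operator $\K_\Om$ that is zero for ellipses. Agranovsky and Kunyansky \cite{AgrKun23} showed that $\K_\Om$ is nonzero for all other bounded smooth convex domains. In general, then, back-projection only leads to an equation of the second kind for $f$. The kernel of this equation contains two derivatives and a Hilbert transform of the chord lengths of $\Om$. It is not apparent how large $\K_\Om$ can be when $\Om$ is thin, when its boundary has large curvature or corners, or when $f$ is concentrated near $\partial\Om$.

In this paper we show that $\K_\Om$ is skew-adjoint and bounded on $L^2(\Om)$ by an absolute constant. This turns the back-projection formula into an exact inversion series that converges at one and the same rate on all bounded convex planar domains.

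\subsection{Notation}
\label{sec:not}

We state the definitions for a bounded convex domain $\Om\subset\R^d$ with $d\geq2$. Its boundary is Lipschitz, so the outer unit normal $\nu_x$ exists almost everywhere with respect to the surface measure $\rmd s$. We write
\[
\ell_x(x_0):=\nu_x\cdot(x-x_0)
\]
for the distance from $x_0\in\Om$ to the tangent hyperplane at $x\in\partial\Om$. Functions are complex valued and are extended by zero outside $\Om$. The $L^2$ inner product, the $L^2$ norm and the corresponding operator norm are written $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$.

Let $\Uo f$ be the solution of \eqref{eq:wave}, and let $(\M f)(x,r)$ be the mean of $f$ over the sphere with center $x$ and radius $r$. It is convenient to use the squared radius as a variable. We put
\[
(\No f)(x,\sigma):=\tfrac12\abs{S^{d-1}}\,\sigma^{(d-2)/2}(\M f)(x,\sqrt\sigma)\quad\text{for }\sigma>0,
\]
and $(\No f)(x,\sigma):=0$ for $\sigma\le0$. Then, for bounded $\varphi$,
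\begin{equation}\label{eq:N}
\int_\R(\No f)(x,\sigma)\varphi(\sigma)\,\rmd\sigma=\int_\Om f(x_1)\,\varphi(\abs{x-x_1}^2)\,\rmd x_1 .
\end{equation}
For $f\in C_c^\infty(\Om)$ and $x_0\in\Om$, the output of the universal back-projection formula and its error are
\begin{equation}\label{eq:B}
(\Bo_\Om f)(x_0):=\frac1{\pi^{d-1}}\int_{\partial\Om}\ell_x(x_0)\,\bigl(\abs{\partial_\sigma}^{d-1}\No f\bigr)(x,\abs{x-x_0}^2)\,\rmd s(x),
\qquad \K_\Om f:=f-\Bo_\Om f .
\end{equation}
Here $\abs{\partial_\sigma}^{d-1}$ is the Fourier multiplier in $\sigma$ with symbol $\abs\tau^{d-1}$. This combines the formulas for even and odd $d$ in \cite{AgrKun23,Hal14}. The usual planar forms are \eqref{eq:g0-wave} and \eqref{eq:g0-means} below.

For $g\in C_c^\infty(\Om)$, the functions $(\No(\ell_xg))(x,\cdot)$ with $x\in\partial\Om$ form a bounded subset of $C_c^\infty(\R)$, and \eqref{eq:N} gives
\begin{equation}\label{eq:Bweak}
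\inner{\Bo_\Om f}{g}=\frac1{\pi^{d-1}}\int_{\partial\Om}\int_\R(\No f)(x,\sigma)\,\overline{\bigl(\abs{\partial_\sigma}^{d-1}\No(\ell_xg)\bigr)(x,\sigma)}\,\rmd\sigma\,\rmd s(x).
\end{equation}
The right hand side is bounded by $C_g\norm f_{L^1}$. Hence \eqref{eq:Bweak} defines $\Bo_\Om f$ and $\K_\Om f$, for every $f\in L^2(\Om)$, as distributions on $\Om$ that depend continuously on $f$. Only the data $\M f$ on $\partial\Om\times(0,\diam\Om)$ enter $\Bo_\Om f$.

In this notation, the main theorem of \cite{Hal13} says that for $d=2$, smooth $\partial\Om$ and $f\in C_c^\infty(\Om)$,
\begin{equation}\label{eq:kernel}
(\K_\Om f)(x_0)=\frac1{8\pi}\int_\Om\frac{f(x_1)}{\abs{x_1-x_0}}\,
(\partial_a^2\mathcal H_a\mathcal R\chi_\Om)\Bigl(\frac{x_1-x_0}{\abs{x_1-x_0}},\frac{\abs{x_1}^2-\abs{x_0}^2}{2\abs{x_1-x_0}}\Bigr)\rmd x_1,
\end{equation}
where $\mathcal R\chi_\Om$ is the Radon transform of the characteristic function of $\Om$ and $\mathcal H_a$ is the Hilbert transform in its second variable $a$. Our proofs do not use \eqref{eq:kernel}.

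\subsection{Main results}
\label{sec:main}

The central result is a bound for the error operator that does not depend on the domain.

\begin{theorem}[Uniform bound for the error operator]\label{thm:bound}
Let $\Om\subset\R^2$ be any bounded convex domain. Then $\K_\Om$ maps $L^2(\Om)$ into itself, and
\begin{equation}\label{eq:bound}
\K_\Om^*=-\K_\Om,\qquad\norm{\K_\Om}\le\pi .
\end{equation}
Consequently $\Bo_\Om$ is an isomorphism of $L^2(\Om)$, and
\begin{equation}\label{eq:stab}
\norm f\le\norm{\Bo_\Om f}\le\sqrt{1+\pi^2}\,\norm f\qquad\text{for all }f\in L^2(\Om).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:bound}.
\end{proof}

This leads to an inversion formula without an error term.

\begin{theorem}[Exact inversion on convex planar domains]\label{thm:inv}
Let $\Om\subset\R^2$ be any bounded convex domain and let $f\in L^2(\Om)$. Put $q:=\pi/(1+\sqrt{1+\pi^2})$ and
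\[
g_0:=\Bo_\Om f,\qquad g_1:=\frac1\pi\,\K_\Om g_0,\qquad g_{n+1}:=g_{n-1}+\frac2\pi\,\K_\Om g_n\quad(n\ge1).
\]
Then
\begin{equation}\label{eq:series}
f=\frac1{\sqrt{1+\pi^2}}\Bigl(g_0+2\sum_{n=1}^\infty q^ng_n\Bigr)\qquad\text{in }L^2(\Om),
\end{equation}
and truncating the series after $n=N$ causes an error of norm at most $6\,(3/4)^N\norm f$. If $f\in C_c^\infty(\Om)$, then $g_0$ is given in terms of either kind of data by
\begin{align}
g_0(x_0)&=\frac1\pi\int_{\partial\Om}\nu_x\cdot(x_0-x)\int_{\abs{x-x_0}}^\infty\frac{(\partial_tt^{-1}\Uo f)(x,t)}{\sqrt{t^2-\abs{x-x_0}^2}}\,\rmd t\,\rmd s(x)\label{eq:g0-wave}\\
&=\frac1\pi\int_{\partial\Om}\nu_x\cdot(x_0-x)\;\mathrm{P.V.}\!\int_0^\infty\frac{(\partial_r\M f)(x,r)}{r^2-\abs{x-x_0}^2}\,\rmd r\,\rmd s(x).\label{eq:g0-means}
\end{align}
\end{theorem}

\begin{proof}
See Section~\ref{sec:inv}.
\end{proof}

\begin{remark}[Cost and stability]
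Since $\K_\Om=I-\Bo_\Om$, each term of \eqref{eq:series} requires one circular mean transform and one back-projection. The series represents $\Bo_\Om^{-1}g_0$ for every $g_0\in L^2(\Om)$. By \eqref{eq:stab}, it does not amplify an $L^2$ error in $g_0$.
\end{remark}

A \emph{corner} of $\Om$ is a boundary point with more than one supporting line. The next result shows that the best constant in \eqref{eq:bound} lies between $1/4$ and $\pi$. It also shows that $\Bo_\Om$ is in general not a compact perturbation of the identity.

\begin{theorem}[Domains with a corner]\label{thm:corner}
Suppose that the bounded convex domain $\Om\subset\R^2$ has a corner, of any angle. Then $\norm{\K_\Om-\mathcal C}\ge1/4$ for every compact operator $\mathcal C$ on $L^2(\Om)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:corner}.
\end{proof}

In higher dimensions we prove exact inversion for functions supported away from the boundary.

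\begin{theorem}[Exact inversion in any dimension]\label{thm:dim}
Let $\Om\subset\R^d$, $d\ge2$, be any bounded convex domain and let $D$ be open with $\overline D\subset\Om$. For $f\in L^2(D)$ put $\K_{\Om,D}f:=(\K_\Om f)|_D$.
\begin{enumerate}[itemsep=0em,topsep=0.2em,label=(\alph*)]
\item\label{it:a} The operator $\K_{\Om,D}$ is bounded and skew-adjoint on $L^2(D)$.
\item\label{it:b} If $D$ is an ellipsoid whose concentric dilate by a factor $L>1$ lies in $\Om$, then $\norm{\K_{\Om,D}}\le1/(L-1)$.
\item\label{it:c} Let $c>0$ satisfy $c\ge\norm{\K_{\Om,D}}$. Then \eqref{eq:series} holds for all $f\in L^2(D)$, provided that $g_0=(\Bo_\Om f)|_D$ and that $\pi$ and $\K_\Om$ are replaced by $c$ and $\K_{\Om,D}$ in the series and in the definitions of $q$ and $g_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:dim}.
\end{proof}

\subsection{Prior work and innovations}

Exact back-projection formulas for discs and balls were found in \cite{Bur07,FinHalRak07,FinPatRak04,Kun07a,XuWan05}. For smooth convex domains, the error of the universal formula was computed by Natterer \cite{Nat12} for $d=3$ and by Haltmeier for $d=2$ \cite{Hal13} and for all $d$ \cite{Hal14}. Analogous results for Neumann data are in \cite{DreHal20}. These papers obtain exact inversion for ellipsoids, and by \cite{AgrKun23} the uncorrected formula is exact on no other bounded smooth convex domain. Exact formulas are also known for certain unbounded quadrics \cite{HalPer15}, for special algebraic surfaces \cite{Pal12}, and for some polygons and polyhedra that tile space by reflection \cite{Kun11}.

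For general domains there are exact methods of a different kind. The series of \cite{AgrKuc07,Kun07b} need the Dirichlet eigenfunctions of $\Om$. The Neumann series of Stefanov and Uhlmann \cite{SteUhl09}, which also covers variable sound speed, needs the solution of a boundary value problem in every step. The series \eqref{eq:series} uses only explicit integrals. As far as we know, no bound for $\K_\Om$ that is uniform over convex domains, and no inversion series with a rate uniform over these domains, has been given before.

For smooth domains, formal skew-symmetry can be read off from \eqref{eq:kernel}, whose kernel changes sign when $x_0$ and $x_1$ are exchanged. The main work lies in the norm bound. We write $\inner{\K_\Om f}{f}$ as $i$ times the difference of two quadratic forms and show that convexity makes both forms nonnegative. Their sum has a positive kernel, which we estimate by an inequality between the radial function and the support function of $\Om$.

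Several tools are borrowed. Noo and Wagner \cite{NooWag01} used skew-symmetry of an error operator to obtain a convergent iteration for the exponential Radon transform. Chebyshev iteration for nonsymmetric operators is classical \cite{Man77}. The proof of Lemma~\ref{lem:helm} uses complex scaling along the normals of a convex obstacle, a device from the theory of resonances \cite{SjoZwo95}. For spheres, the sign in that lemma is a known property of the exterior Dirichlet-to-Neumann map \cite{Ned01}. Lemma~\ref{lem:hilbert} rests on the Schur test for Hilbert's inequality \cite{HLP52}.

\subsection{Outline}

Section~\ref{sec:aux} establishes skew-symmetry and three inequalities for convex planar domains. Sections~\ref{sec:bound} to~\ref{sec:dim} contain the proofs of the four theorems, in the order stated. Section~\ref{sec:conclusion} lists what remains open.

\section{Auxiliary results}
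\label{sec:aux}

In the first two lemmas $d\ge2$ is arbitrary. For $f\in C_c^\infty(\Om)$ define
\[
(\To f)(x,\tau):=\int_\Om e^{i\tau\abs{x-x_1}^2}f(x_1)\,\rmd x_1=\int_\R e^{i\tau\sigma}(\No f)(x,\sigma)\,\rmd\sigma .
\]
If $x\notin\Om$, the phase has no critical point on $\supp f$. Repeated integration by parts with the operator $(2i\tau\abs{x_1-x}^2)^{-1}(x_1-x)\cdot\nabla_{x_1}$ gives, for every $n$,
\begin{equation}\label{eq:decay}
\abs{(\To f)(x,\tau)}\le C_n\abs\tau^{-n}(1+\abs x)^{-n}\qquad\text{for }x\notin\Om,\ \tau\neq0 .
\end{equation}
In the same way, all $x$-derivatives of $\To f$ decay rapidly in $\tau$, uniformly on bounded subsets of $\R^d\setminus\Om$. Throughout we abbreviate
\begin{equation}\label{eq:psi}
p:=x-\frac{x_0+x_1}2,\qquad\psi:=\abs{x-x_1}^2-\abs{x-x_0}^2=2(x_0-x_1)\cdot p .
\end{equation}
Thus $p\cdot\nabla_x\psi=\psi$ and $\To f\,\overline{\To g}=\iint e^{i\tau\psi}f(x_1)\overline{g(x_0)}\,\rmd x_0\,\rmd x_1$. For $0<\Lambda\le\infty$ put
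\[
b_\Lambda(f,g):=\frac1{2\pi^d}\int_{-\Lambda}^\Lambda\int_{\partial\Om}\abs\tau^{d-1}(\To f)(x,\tau)\,\overline{(\To(\ell_xg))(x,\tau)}\,\rmd s(x)\,\rmd\tau .
\]
By \eqref{eq:Bweak} and Plancherel's theorem, $\inner{\Bo_\Om f}{g}=b_\infty(f,g)$.

\begin{lemma}\label{lem:skew}
For $f,g\in C_c^\infty(\Om)$ and $0<\Lambda<\infty$ we have $\re b_\Lambda(f,f)\le\norm f^2$ and
\begin{equation}\label{eq:skew}
\inner{\K_\Om f}{g}=-\inner{f}{\K_\Om g},\qquad\inner{\K_\Om f}{f}=-i\im b_\infty(f,f).
\end{equation}
\end{lemma}

\begin{proof}
From $p\cdot\nabla_x\psi=\psi$ we get
\[
\tau^{d-1}\,\nabla_x\cdot(p\,e^{\pm i\tau\psi})=\tau^{d-1}(d\pm i\tau\psi)e^{\pm i\tau\psi}=\partial_\tau(\tau^de^{\pm i\tau\psi}).
\]
Multiply by $f(x_1)\overline{g(x_0)}$ and integrate over $x_0,x_1,x\in\Om$ and $\tau\in(0,\Lambda)$. Since $2\nu_x\cdot p=\ell_x(x_0)+\ell_x(x_1)$, the divergence theorem yields
\[
b_\Lambda(f,g)+\overline{b_\Lambda(g,f)}=\sum_\pm\frac{\Lambda^d}{\pi^d}\int_\Om(\To f)(x,\pm\Lambda)\,\overline{(\To g)(x,\pm\Lambda)}\,\rmd x .
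\]
Up to the factor $e^{i\tau\abs x^2}$, the number $(\To f)(x,\tau)$ is the Fourier transform of $e^{i\tau\abs\cdot^2}f$ at $2\tau x$. So each of the two summands equals $\inner fg$ if the integral is extended over $\R^d$. Taking $g=f$ gives the first claim. By \eqref{eq:decay}, the contribution of $\R^d\setminus\Om$ tends to zero as $\Lambda\to\infty$. Hence $\inner{\Bo_\Om f}{g}+\inner{f}{\Bo_\Om g}=2\inner fg$, which implies \eqref{eq:skew}.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $D\subset\Om$ be open and suppose that $\abs{\inner{\K_\Om f}{f}}\le c\norm f^2$ for all $f\in C_c^\infty(D)$. Then $f\mapsto(\K_\Om f)|_D$ is a skew-adjoint operator on $L^2(D)$ of norm at most $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:skew}, the form $i\inner{\K_\Om f}{g}$ is Hermitian on $C_c^\infty(D)$. By polarization it is bounded by $c\norm f\norm g$. So on $C_c^\infty(D)$ the map in question coincides with a skew-adjoint operator on $L^2(D)$ of norm at most $c$. Both maps are continuous from $L^2(D)$ to the distributions on $D$, and therefore they agree on all of $L^2(D)$.
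\end{proof}

From now until the end of Section~\ref{sec:corner} we take $d=2$. We call $\Om$ \emph{regular} if $\partial\Om$ is smooth and has curvature $\kappa>0$. Let
\[
\nu=\nu(\theta):=(\cos\theta,\sin\theta),\qquad e=e(\theta):=(-\sin\theta,\cos\theta),
\]
and let $x_\theta\in\partial\Om$ be a point at which $\nu(\theta)\cdot x$ is maximal. This point is unique for all but countably many $\theta$, and for all $\theta$ if $\Om$ is regular. On the boundary of a regular domain, parametrized counterclockwise by arc length $s$, we have
\begin{equation}\label{eq:frenet}
\partial_sx=e,\qquad\partial_se=-\kappa\nu,\qquad\partial_s\nu=\kappa e,\qquad\rmd\theta=\kappa\,\rmd s .
\end{equation}
The following lemma supplies the positivity on which our argument is based.

\begin{lemma}\label{lem:helm}
Let $\Om$ be regular, let $f\in C_c^\infty(\Om)$, and let $k\in(0,\infty)$ or $k\in i(0,\infty)$. Put $w:=\frac i4H_0^{(1)}(k\abs\cdot)*f$, where $H_0^{(1)}$ is the Hankel function of the first kind. Then
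\[
\int_{\partial\Om}\partial_\nu\abs w^2\,\rmd s\le0 .
\]
\end{lemma}

\begin{proof}
Outside $\supp f$ we have $\Delta w+k^2w=0$. If $k$ is imaginary, then $w$ and $\nabla w$ decay exponentially, and the integral equals $-2\int_{\R^2\setminus\Om}(\abs{\nabla w}^2+\abs k^2\abs w^2)\,\rmd x\le0$.

Now let $k>0$. For $z\in\C^2$ put $\zeta:=(z-x_1)\cdot(z-x_1)$, with the bilinear dot product. The formula
\[
w(z)=\frac i4\int_\Om H_0^{(1)}(k\sqrt\zeta)f(x_1)\,\rmd x_1
\]
extends $w$ holomorphically to the open set of all $z$ such that $\zeta\notin(-\infty,0]$ for every $x_1\in\supp f$. By Bessel's equation, $\Delta_zw+k^2w=0$ there. Consider the points
\[
z(s,y):=x+iy\nu_x,\qquad x=x(s)\in\partial\Om,\quad y\ge0 .
\]
For these, $\zeta=\abs{x-x_1}^2-y^2+2iy\,\ell_x(x_1)$. Convexity gives $\ell_x(x_1)>0$, so all of them lie in the set just described. Moreover $\im\sqrt\zeta\ge(y^2-(\diam\Om)^2)^{1/2}$ for $y\ge\diam\Om$. Hence $w$ and its derivatives at $z(s,y)$ decay exponentially as $y\to\infty$, uniformly in $s$.

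Let $W$, $W_e$, $W_\nu$ be the values of $w$, $e\cdot\nabla w$, $\nu\cdot\nabla w$ at $z(s,y)$, and let $J:=1+iy\kappa$. By \eqref{eq:frenet} we have $\partial_sz=Je$ and $\partial_yz=i\nu$. Therefore $\partial_sW=JW_e$, $\partial_yW=iW_\nu$, and
\[
\partial_y(JW_\nu)=i\kappa W_\nu+iJ\,\nu\cdot(\nabla^2w)\nu,\qquad
\partial_sW_e=-\kappa W_\nu+J\,e\cdot(\nabla^2w)e .
\]
It follows that $\partial_y(JW_\nu)+i\partial_sW_e=-ik^2JW$, and hence
\[
\partial_y(JW_\nu\overline W)+i\,\partial_s(W_e\overline W)=-iJ\bigl(k^2\abs W^2+\abs{W_\nu}^2\bigr)+i\overline J\,\abs{W_e}^2 .
\]
We integrate over $s$ and $y$ and take real parts. Since $\re(-iJ)=\re(i\overline J)=y\kappa$, we obtain
\[
-\re\int_{\partial\Om}\overline w\,\partial_\nu w\,\rmd s=\int_{\partial\Om}\int_0^\infty y\kappa\,\bigl(k^2\abs W^2+\abs{W_\nu}^2+\abs{W_e}^2\bigr)\,\rmd y\,\rmd s\ge0 .\qedhere
\]
\end{proof}

The support function and the radial function of $\Om$ with respect to $x_0\in\Om$ are
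\[
h(x_0,\theta):=\nu(\theta)\cdot(x_\theta-x_0),\qquad\rho(x_0,\theta):=\max\{r:x_0+r\nu(\theta)\in\overline\Om\}.
\]
For regular $\Om$ we have $\partial_\theta h=e\cdot(x_\theta-x_0)$, and we define the weight
\[
V(x_0,\theta):=\sqrt{\frac\rho h}\,\Bigl(1+\frac{\abs{\partial_\theta h}}h\Bigr).
\]
We also use the polar coordinates $X_\theta(r,\alpha):=x_\theta+r\cos\alpha\;e-r\sin\alpha\;\nu$, with $r>0$ and $0<\alpha<\pi$, which cover $\Om$. For $f\in C_c^\infty(\Om)$ we set
\begin{equation}\label{eq:P}
P_\theta(f):=\int_0^\infty\int_0^\pi\int_0^\pi\frac{f(X_\theta(r,\alpha_1))\,\overline{f(X_\theta(r,\alpha_0))}}{\sin^2\bigl((\alpha_0+\alpha_1)/2\bigr)}\,\rmd\alpha_0\,\rmd\alpha_1\,r\,\rmd r .
\end{equation}

\begin{lemma}\label{lem:hilbert}
If $\Om$ is regular and $f\in C_c^\infty(\Om)$, then for every $\theta$
\[
\abs{P_\theta(f)}\le2\pi\int_\Om V(x_0,\theta)\abs{f(x_0)}^2\,\rmd x_0 .
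\]
\end{lemma}

\begin{proof}
Fix $\theta$ and a radius $r$ for which the circle $X_\theta(r,\cdot)$ meets $\Om$. Substitute $\xi=\tan(\alpha/2)$, so that
\[
\frac{\rmd\xi}\xi=\frac{\rmd\alpha}{\sin\alpha},\qquad
\frac{\rmd\alpha_0\,\rmd\alpha_1}{\sin^2((\alpha_0+\alpha_1)/2)}=\frac{4\,\rmd\xi_0\,\rmd\xi_1}{(\xi_0+\xi_1)^2}\le\frac{2\,\rmd\xi_0\,\rmd\xi_1}{\sqrt{\xi_0\xi_1}\,(\xi_0+\xi_1)} .
\]
Let $\xi_-$ and $\xi_+$ be the infimum and the supremum of those $\xi$ for which $X_\theta(r,\alpha)\in\Om$. Strict convexity gives $0<\xi_-<\xi_+<\infty$. With $v(\xi):=((\xi-\xi_-)(\xi_+-\xi))^{-1/2}$ we have the elementary integral
\[
\frac1{v(\xi)}\int_{\xi_-}^{\xi_+}\frac{v(\xi_1)}{\xi+\xi_1}\,\rmd\xi_1=\pi G(\xi),\qquad
G(\xi):=\Bigl(\frac{\xi-\xi_-}{\xi+\xi_-}\cdot\frac{\xi_+-\xi}{\xi_++\xi}\Bigr)^{1/2}.
\]
We apply the Schur test, with kernel $1/(\xi_0+\xi_1)$ and weight $v$, to the function $\abs f/\sqrt\xi$. It shows that the inner double integral in \eqref{eq:P} has modulus at most
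\[
2\pi\int\frac{G(\xi)}{\sin\alpha}\,\abs{f(X_\theta(r,\alpha))}^2\,\rmd\alpha .
\]
At a point $x_0=X_\theta(r,\alpha)\in\Om$ we have $h=r\sin\alpha$ and $\partial_\theta h=-r\cos\alpha$, so $1/\sin\alpha\le1+\abs{\partial_\theta h}/h$. As $\rmd x_0=r\,\rmd r\,\rmd\alpha$, it remains to prove that $G(\xi)^2\le\rho/h$.

If $\alpha=\pi/2$, then $\rho=h$ and there is nothing to show. Let $\alpha<\pi/2$ and write $\xi_-=\tan(\alpha_-/2)$. The segment from $x_\theta$ to $X_\theta(r,\alpha_-)$ lies in $\overline\Om$. Since $0<\cos\alpha<\cos\alpha_-$, it contains the point $x_0+(r\sin\alpha-r\cos\alpha\tan\alpha_-)\nu$. Consequently
\[
\frac\rho h\ge1-\frac{\tan\alpha_-}{\tan\alpha}=1-\frac{\xi_-}\xi\cdot\frac{1-\xi^2}{1-\xi_-^2}\ge1-\frac{\xi_-}\xi\ge G(\xi)^2 .
\]
If $\alpha>\pi/2$, we replace $\alpha$ by $\pi-\alpha$, which turns $\xi$ into $1/\xi$. The same argument then gives $\rho/h\ge1-\xi/\xi_+\ge G(\xi)^2$.
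\end{proof}

The integral of $\abs{\partial_\theta h}/h$ over $\theta$ tends to infinity as $x_0$ approaches the boundary. The factor $\sqrt{\rho/h}$ compensates for this, whatever the shape of the domain.

\begin{lemma}\label{lem:geom}
If $\Om$ is regular, then $\int_0^{2\pi}V(x_0,\theta)\,\rmd\theta\le4\pi$ for every $x_0\in\Om$.
\end{lemma}

\begin{proof}
We drop $x_0$ from the notation. We use two facts:
\begin{equation}\label{eq:facts}
h(\theta+\gamma)\ge\rho(\theta)\cos\gamma\quad\text{for all }\theta,\gamma,\qquad\qquad\rho(\theta)=h(\theta)\quad\text{if }h'(\theta)=0 .
\end{equation}
The first holds because $x_0+\rho(\theta)\nu(\theta)\in\overline\Om$, and the second because $x_\theta-x_0=h\nu+h'e$. In particular $V=1$ on the set where $h'=0$. So it suffices to prove
\begin{equation}\label{eq:interval}
\int_{\theta_0}^{\theta_0+\delta}V\,\rmd\theta\le2\delta
\end{equation}
for every component $(\theta_0,\theta_0+\delta)$ of the set where $h'\ne0$. Since \eqref{eq:facts} is invariant under $\theta\mapsto-\theta$, we may assume that $h'<0$ on this component.

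Restrict $h$ and $\rho$ to $[\theta_0,\theta_0+\delta]$, and extend the restrictions to $\R$ by
\[
h(\theta+\delta)=\mu h(\theta),\qquad\rho(\theta+\delta)=\mu\rho(\theta),\qquad\mu:=h(\theta_0+\delta)/h(\theta_0).
\]
From here on $h$ and $\rho$ denote these extensions. At the nodes $\theta_0+j\delta$, $j\in\mathbb Z$, we have $h'=0$ and $\rho=h$. Thus $h$ is $C^1$ and nonincreasing, and $\rho$ is continuous.

The inequality in \eqref{eq:facts} remains true for $0\le\gamma\le\pi/2$. Indeed, the nodes cut $[\theta,\theta+\gamma]$ into pieces of lengths $\gamma_1,\dots,\gamma_n$, and the inequality holds on each piece. As $\rho=h$ at the nodes, we get
\[
h(\theta+\gamma)\ge\rho(\theta)\cos\gamma_1\cdots\cos\gamma_n\ge\rho(\theta)\cos\gamma .
\]
Now put $\Phi(\theta,\gamma):=\bigl(h(\theta+\gamma)\cos\gamma/h(\theta)\bigr)^{1/2}$. Then $\Phi\ge\sqrt{\rho(\theta)/h(\theta)}\,\cos\gamma$, and for $0\le\gamma<\pi/2$
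\[
2(\partial_\theta-\partial_\gamma)\Phi=\Phi\,\Bigl(\frac{\abs{h'(\theta)}}{h(\theta)}+\tan\gamma\Bigr)\ge\sqrt{\frac{\rho(\theta)}{h(\theta)}}\,\Bigl(\frac{\abs{h'(\theta)}}{h(\theta)}\cos\gamma+\sin\gamma\Bigr).
\]
Integrate over $(\theta_0,\theta_0+\delta)\times(0,\pi/2)$. The right hand side gives the integral in \eqref{eq:interval}. The left hand side gives $2\delta$, because $\Phi$ is $\delta$-periodic in $\theta$, $\Phi(\theta,0)=1$ and $\Phi(\theta,\pi/2)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}
\label{sec:bound}

For $f\in C_c^\infty(\Om)$ define the real numbers
\[
Q_\pm(f):=-\frac1{8\pi^2}\int_0^\infty\int_{\partial\Om}\bigl(\partial_\nu\abs{\To f}^2\bigr)(x,\pm\tau)\,\rmd s(x)\,\rmd\tau .
\]
Since $\partial_\nu\To f=2i\tau\,\To(\ell_xf)$, we have $\partial_\nu\abs{\To f}^2=4\tau\im\bigl(\To f\,\overline{\To(\ell_xf)}\bigr)$. So \eqref{eq:skew} becomes
\begin{equation}\label{eq:diff}
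\inner{\K_\Om f}{f}=i\bigl(Q_+(f)-Q_-(f)\bigr).
\end{equation}
We will show that $Q_\pm(f)\ge0$ and $Q_+(f)+Q_-(f)\le\pi\norm f^2$.

It is enough to do this for regular domains. Every bounded convex domain $\Om$ is the Hausdorff limit of regular domains $\Om_j\supset\Om$; to obtain them, mollify the support function and add a small constant. By the divergence theorem, the values of $Q_\pm(f)$ for $\Om$ and for $\Om_j$ differ by
\begin{equation}\label{eq:approx}
\frac1{8\pi^2}\int_0^\infty\int_{\Om_j\setminus\Om}\bigl(\Delta_x\abs{\To f}^2\bigr)(x,\pm\tau)\,\rmd x\,\rmd\tau .
\end{equation}
This tends to zero, because the integrand decays rapidly in $\tau$, uniformly in $x$ and $j$.

\subsection{Positivity of the forms $Q_\pm$}

\begin{lemma}\label{lem:pos}
For all $f\in C_c^\infty(\Om)$ we have $Q_\pm(f)\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\Om$ is regular. Since $Q_-(f)=Q_+(\overline f)$, we only consider $Q_+$. The solution of the free Schr\"odinger equation with initial value $f$ is
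\[
U(x,t):=(e^{it\Delta}f)(x)=\frac1{4\pi it}\,(\To f)\Bigl(x,\frac1{4t}\Bigr).
\]
The substitution $\tau=1/(4t)$ gives
\[
Q_+(f)=-\frac12\int_{\partial\Om}\int_0^\infty\partial_\nu\abs U^2\,\rmd t\,\rmd s .
\]
Both $U$ and $\nabla U=e^{it\Delta}\nabla f$ are $O((1+t)^{-1})$ uniformly in $x$, hence square integrable in $t$. For $\im\zeta>0$, taking the root with $\im\sqrt\zeta>0$, we have
\[
i\int_0^\infty e^{i\zeta t}\,U(\cdot,t)\,\rmd t=(-\Delta-\zeta)^{-1}f=\frac i4H_0^{(1)}(\sqrt\zeta\,\abs\cdot)*f .
\]
As $\zeta\to E\in\R\setminus\{0\}$, the right hand side converges pointwise to the function $w=w_E$ of Lemma~\ref{lem:helm} with $k^2=E$. Thus $E\mapsto w_E(x)$ is the $L^2$ Fourier transform of $iU(x,\cdot)\chi_{(0,\infty)}$. The same holds for the gradients. Plancherel's theorem and Lemma~\ref{lem:helm} give
\[
Q_+(f)=-\frac1{4\pi}\int_\R\int_{\partial\Om}\partial_\nu\abs{w_E}^2\,\rmd s\,\rmd E\ge0 .\qedhere
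\]
\end{proof}

\subsection{Integration over the normal angle}

With $p$ and $\psi$ from \eqref{eq:psi} evaluated at $x=x_\theta$, put
\[
Z_\theta(f,\tau):=\int_\Om\int_\Om\frac{\abs p^2}{(\nu(\theta)\cdot p)^2}\,e^{i\tau\psi}f(x_1)\overline{f(x_0)}\,\rmd x_0\,\rmd x_1 .
\]
On the support of the integrand, $\nu(\theta)\cdot p$ is at least the distance from $\supp f$ to $\partial\Om$. As in \eqref{eq:decay}, $Z_\theta(f,\tau)$ therefore decays rapidly in $\tau$. The decay is uniform in $\theta$, and also uniform along the approximating domains $\Om_j$.

\begin{lemma}\label{lem:rep}
For every bounded convex domain $\Om\subset\R^2$ and every $f\in C_c^\infty(\Om)$,
\begin{equation}\label{eq:rep}
Q_\pm(f)=\frac1{8\pi^2}\int_0^{2\pi}\int_0^\infty Z_\theta(f,\pm\tau)\,\rmd\tau\,\rmd\theta,
\qquad\int_\R Z_\theta(f,\tau)\,\rmd\tau=\pi P_\theta(f).
\end{equation}
\end{lemma}

\begin{proof}
First let $\Om$ be regular. Fix $x_0,x_1\in\Om$ and put $m:=(e\cdot p)/(\nu\cdot p)$ along $\partial\Om$. From \eqref{eq:frenet} and $\psi=p\cdot\nabla_x\psi=(e\cdot p)\,\partial_s\psi+(\nu\cdot p)\,\partial_\nu\psi$ we obtain
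\[
\partial_sm=\frac1{\nu\cdot p}-\kappa\,\frac{\abs p^2}{(\nu\cdot p)^2},\qquad m\,\partial_s\psi=\frac\psi{\nu\cdot p}-\partial_\nu\psi .
\]
These two relations combine to
\[
-\partial_\nu e^{i\tau\psi}=\kappa\,\frac{\abs p^2}{(\nu\cdot p)^2}\,e^{i\tau\psi}+\partial_s\bigl(m\,e^{i\tau\psi}\bigr)-\partial_\tau\Bigl(\frac{\tau e^{i\tau\psi}}{\nu\cdot p}\Bigr).
\]
Multiply by $f(x_1)\overline{f(x_0)}$ and integrate over $x_0$ and $x_1$, then over $\partial\Om$, and finally over one of the half lines $\pm\tau>0$. The second term on the right drops out because $\partial\Om$ is closed. The third drops out because its primitive vanishes at $\tau=0$ and, after the integration in $x_1$, decays rapidly at infinity. Since $\kappa\,\rmd s=\rmd\theta$, this proves the first identity for regular domains.

For general $\Om$, apply this to $\Om_j$. The left hand side converges by \eqref{eq:approx}. The support points of $\Om_j$ converge to $x_\theta$ whenever $x_\theta$ is unique, so the right hand side converges by dominated convergence.

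For the second identity write $x_j=X_\theta(\sqrt{\sigma_j},\alpha_j)$ for $j=0,1$. Then $\rmd x_j=\frac12\rmd\sigma_j\,\rmd\alpha_j$ and $\psi=\sigma_1-\sigma_0$. By Fourier inversion, the integration over $\tau$ produces a factor $2\pi$ and restricts the integrand to $\sigma_0=\sigma_1=r^2$. There $\abs p^2/(\nu\cdot p)^2=\sin^{-2}((\alpha_0+\alpha_1)/2)$. Since $2\pi\cdot\frac14\,\rmd(r^2)=\pi r\,\rmd r$, the result is $\pi P_\theta(f)$.
\end{proof}

\subsection{Proof of \eqref{eq:bound} and \eqref{eq:stab}}

Let $f\in C_c^\infty(\Om)$. For regular $\Om$, Lemmas~\ref{lem:rep}, \ref{lem:hilbert} and~\ref{lem:geom} give
\[
Q_+(f)+Q_-(f)=\frac1{8\pi}\int_0^{2\pi}P_\theta(f)\,\rmd\theta\le\frac14\int_\Om\abs{f(x_0)}^2\int_0^{2\pi}V(x_0,\theta)\,\rmd\theta\,\rmd x_0\le\pi\norm f^2 .
\]
By \eqref{eq:approx}, the bound $Q_+(f)+Q_-(f)\le\pi\norm f^2$ holds on every bounded convex domain. Together with \eqref{eq:diff} and Lemma~\ref{lem:pos} it yields
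\[
\abs{\inner{\K_\Om f}{f}}=\abs{Q_+(f)-Q_-(f)}\le Q_+(f)+Q_-(f)\le\pi\norm f^2 .
\]
Lemma~\ref{lem:ext} with $D=\Om$ now proves \eqref{eq:bound}. A skew-adjoint operator has imaginary spectrum, so $\Bo_\Om=I-\K_\Om$ is invertible. Finally $\norm{\Bo_\Om f}^2=\norm f^2+\norm{\K_\Om f}^2$ for all $f\in L^2(\Om)$, which gives \eqref{eq:stab}.

\section{Proof of Theorem~\ref{thm:inv}}
\label{sec:inv}

\subsection{Proof of formula \eqref{eq:series}}
\label{sec:cheb}

Let $\K$ be a skew-adjoint operator on a Hilbert space, let $c>0$ satisfy $\norm\K\le c$, and let $g_0=(I-\K)f$. Put $q:=c/(1+\sqrt{1+c^2})$, so that
\[
\frac{2q}{1-q^2}=c,\qquad\frac{1+q^2}{1-q^2}=\sqrt{1+c^2}.
\]
The Chebyshev polynomials $T_n$ satisfy
\[
\frac{1-z^2}{1-2zt+z^2}=1+2\sum_{n=1}^\infty z^nT_n(t)
\]
for $\abs z<1$, uniformly in $t\in[-1,1]$. We take $z=iq$ and substitute the self-adjoint contraction $Y:=\K/(ic)$ for $t$. The result is
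\[
\sqrt{1+c^2}\,(I-\K)^{-1}=I+2\sum_{n=1}^\infty q^ni^nT_n(Y).
\]
By the recursion $T_{n+1}=2tT_n-T_{n-1}$, the vectors $g_n:=i^nT_n(Y)g_0$ satisfy $g_1=\K g_0/c$ and $g_{n+1}=g_{n-1}+2\K g_n/c$. This is the claimed series, with $c$ in place of $\pi$.

As $\abs{T_n}\le1$ on $[-1,1]$, we have $\norm{g_n}\le\norm{g_0}\le\sqrt{1+c^2}\,\norm f$. The truncation error is therefore at most $2q^{N+1}\norm f/(1-q)$. By Theorem~\ref{thm:bound} we may take $\K=\K_\Om$ and $c=\pi$. Then $q=0.731\ldots<3/4$, and the error is at most $6(3/4)^N\norm f$.

\subsection{Proof of formulas \eqref{eq:g0-wave} and \eqref{eq:g0-means}}

The following computation is essentially that of \cite{Hal13}; it involves no regularity of the boundary. Fix $x\in\partial\Om$ and $x_0\in\Om$. Let $\sigma_0:=\abs{x-x_0}^2$ and $F:=(\No f)(x,\cdot)\in C_c^\infty(0,\infty)$, so that $F(r^2)=\pi(\M f)(x,r)$. In view of \eqref{eq:B}, we must show that both inner integrals equal
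\[
-(\abs{\partial_\sigma}F)(\sigma_0)=\frac1\pi\,\mathrm{P.V.}\!\int_\R\frac{F'(\sigma)}{\sigma-\sigma_0}\,\rmd\sigma .
\]
For \eqref{eq:g0-means} this is the substitution $\sigma=r^2$.

For \eqref{eq:g0-wave}, Poisson's formula $\Uo f=\partial_t\int_0^tr(\M f)(t^2-r^2)^{-1/2}\rmd r$ gives $\pi t^{-1}(\Uo f)(x,t)=\int_0^{t^2}F'(\sigma)(t^2-\sigma)^{-1/2}\rmd\sigma$. With $\eta=t^2$, the inner integral is thus $1/\pi$ times the limit, as $R\to\infty$, of
\[
\int_\R F''(\sigma)\int_{\max\{\sigma,\sigma_0\}}^R\frac{\rmd\eta\;\rmd\sigma}{\sqrt{(\eta-\sigma)(\eta-\sigma_0)}}
=\int_\R F''(\sigma)\Bigl(2\ln\bigl(\sqrt{R-\sigma}+\sqrt{R-\sigma_0}\bigr)-\ln\abs{\sigma-\sigma_0}\Bigr)\rmd\sigma .
\]
The first logarithm contributes nothing in the limit, because $\int F''=0$. An integration by parts turns the second into the required principal value.

\section{Proof of Theorem~\ref{thm:corner}}
\label{sec:corner}

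Let $v$ be a corner, and let $\beta\in(0,\pi)$ be the opening angle of the tangent cone of $\Om$ at $v$. The outer normals at $v$ correspond to an interval $\Theta$ of angles, of length $\pi-\beta$. For $f\in C_c^\infty(\Om)$ with $\norm f=1$ put $f_\lambda:=e^{-i\lambda\abs{\,\cdot\,-v}^2}f$. Then $f_\lambda\to0$ weakly as $\lambda\to+\infty$, so that
\begin{equation}\label{eq:ess}
\norm{\K_\Om-\mathcal C}\ge\limsup_{\lambda\to+\infty}\abs{\inner{\K_\Om f_\lambda}{f_\lambda}}
\end{equation}
for every compact $\mathcal C$. By \eqref{eq:diff} and \eqref{eq:rep},
\[
\inner{\K_\Om f_\lambda}{f_\lambda}=\frac i{8\pi^2}\int_0^{2\pi}\int_\R\sign(\tau)\,Z_\theta(f_\lambda,\tau)\,\rmd\tau\,\rmd\theta .
\]

\subsection{The high frequency limit}

Write $h=h(\cdot,\theta)$. Since $2\nu\cdot p=h(x_0)+h(x_1)$, we have
\[
\frac{\abs p^2}{(\nu\cdot p)^2}=\sum_{j=1}^4a_j(x_1)\,\tilde a_j(x_0)\int_0^\infty e^{-\mu h(x_1)}e^{-\mu h(x_0)}\mu\,\rmd\mu ,
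\]
where the real polynomials $a_j$, $\tilde a_j$ come from expanding $\abs{(x_\theta-x_0)+(x_\theta-x_1)}^2$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\int_\R\abs{Z_\theta(f_\lambda,\tau)}\,\rmd\tau\le2\pi\sum_{j=1}^4\int_0^\infty
\bigl\|\No(a_je^{-\mu h}f_\lambda)(x_\theta,\cdot)\bigr\|\,
\bigl\|\No(\tilde a_je^{-\mu h}f_\lambda)(x_\theta,\cdot)\bigr\|\,\mu\,\rmd\mu .
\]
The functions of $\sigma$ inside the norms are supported in $[0,(\diam\Om)^2]$. They are bounded by $Ce^{-\mu\delta}$, where $\delta$ is the distance from $\supp f$ to $\partial\Om$ and $C$ is independent of $\lambda$ and $\theta$. Hence the left hand side is bounded uniformly in $\lambda$ and $\theta$.

If $x_\theta\ne v$, then $\abs{\,\cdot\,-v}^2$ has only two critical points on each circle centered at $x_\theta$. By the Riemann--Lebesgue lemma, the functions inside the norms tend to zero pointwise. So $\int\abs{Z_\theta(f_\lambda,\tau)}\,\rmd\tau\to0$ by dominated convergence.

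If $x_\theta=v$, then $Z_\theta(f_\lambda,\tau)=Z_\theta(f,\tau-\lambda)$. By \eqref{eq:rep}, $\int\sign(\tau)Z_\theta(f_\lambda,\tau)\,\rmd\tau\to\pi P_\theta(f)$. Altogether,
\begin{equation}\label{eq:limit}
\lim_{\lambda\to+\infty}\inner{\K_\Om f_\lambda}{f_\lambda}=\frac i{8\pi}\int_\Theta P_\theta(f)\,\rmd\theta .
\end{equation}

\subsection{Choice of the amplitude}

Use polar coordinates $(r,\varphi)$ at $v$, oriented counterclockwise, in which the tangent cone is $0<\varphi<\beta$. As $\theta$ runs through $\Theta$, the angle in \eqref{eq:P} is $\alpha=\varphi+\gamma$ with $\gamma$ running through $[0,\pi-\beta]$. For $\bar\varphi=(\varphi_0+\varphi_1)/2$ we have
\[
\int_0^{\pi-\beta}\frac{\rmd\gamma}{\sin^2(\bar\varphi+\gamma)}=\cot\bar\varphi+\cot(\beta-\bar\varphi).
\]
Take $f=a(r)\,\varepsilon^{-1/2}g(\varphi/\varepsilon)$ with real $a,g\in C_c^\infty(0,\infty)$ and $\int a^2r\,\rmd r=\int g^2\,\rmd\varphi=1$. For each small $\varepsilon$, convexity allows us to choose $a$ supported so close to zero that $\supp f\subset\Om$. The value of \eqref{eq:limit} does not depend on $a$. As $\varepsilon\to0$ it tends to
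\[
\frac i{4\pi}\int_0^\infty\int_0^\infty\frac{g(\varphi_0)g(\varphi_1)}{\varphi_0+\varphi_1}\,\rmd\varphi_0\,\rmd\varphi_1 .
\]
The supremum of the double integral over all such $g$ is $\pi$, the sharp constant in Hilbert's inequality \cite[Chapter IX]{HLP52}. In view of \eqref{eq:ess}, this proves the theorem.

\section{Proof of Theorem~\ref{thm:dim}}
\label{sec:dim}

\subsection{Ellipsoidal supports}

We begin with \ref{it:b}. Write $D=\{x_*+A\eta:\abs\eta<1\}$ with an invertible matrix $A$, and regard $\eta=(\eta_1,\dots,\eta_d)$ as a function on $D$. Then $\ell_x=\ell_x(x_*)-(A^T\nu_x)\cdot\eta$ on $D$. Since $\ell_x$ is positive on the dilated ellipsoid, $L\abs{A^T\nu_x}\le\ell_x(x_*)$. For $f\in C_c^\infty(D)$ it follows that
\[
\To(\ell_xf)=\ell_x(x_*)\,(\To f-\So f),\qquad\text{where}\quad\abs{\So f}^2\le L^{-2}\sum_{j=1}^d\abs{\To(\eta_jf)}^2 .
\]
Let $\inner\cdot\cdot_\Lambda$ and $\norm\cdot_\Lambda$ refer to the measure $(2\pi^d)^{-1}\ell_x(x_*)\abs\tau^{d-1}\rmd s(x)\,\rmd\tau$ on $\partial\Om\times(-\Lambda,\Lambda)$. Then
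\begin{equation}\label{eq:bsplit}
b_\Lambda(f,f)=\norm{\To f}_\Lambda^2-\inner{\To f}{\So f}_\Lambda .
\end{equation}
For $\Lambda<\infty$, let $C_\Lambda$ be the smallest constant such that $\norm{\To f}_\Lambda^2\le C_\Lambda\norm f^2$ on $C_c^\infty(D)$. It is finite because $\abs{\To f}\le\norm f_{L^1}$. As $\sum_j\norm{\eta_jf}^2\le\norm f^2$, we also have $\norm{\So f}_\Lambda^2\le L^{-2}C_\Lambda\norm f^2$.

Lemma~\ref{lem:skew} and \eqref{eq:bsplit} now give $C_\Lambda\le1+C_\Lambda/L$, that is, $C_\Lambda\le L/(L-1)$. Letting $\Lambda\to\infty$ we find
\begin{equation}\label{eq:trace}
\norm{\To f}_\Lambda^2\le\frac L{L-1}\norm f^2,\qquad\norm{\So f}_\Lambda^2\le\frac1{L(L-1)}\norm f^2\qquad\text{for all }\Lambda\le\infty .
\end{equation}
By \eqref{eq:skew} and \eqref{eq:bsplit} with $\Lambda=\infty$, this implies $\abs{\inner{\K_\Om f}{f}}\le\norm f^2/(L-1)$. Lemma~\ref{lem:ext} yields \ref{it:b}.

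\subsection{General supports}

Cover $\overline D$ by finitely many open balls whose concentric doubles lie in $\Om$. For the center $x_*$ of each ball, $\ell_x(x_*)$ is at least the radius. A smooth partition of unity and \eqref{eq:trace} therefore give
\[
\int_\R\int_{\partial\Om}\abs\tau^{d-1}\abs{\To f}^2\,\rmd s\,\rmd\tau\le C\norm f^2\qquad\text{for all }f\in C_c^\infty(D).
\]
The function $\ell_x$ is a linear combination of $1$ and the $d$ coordinate functions, with coefficients bounded on $\partial\Om$. So an estimate of the same form holds for $\To(\ell_xf)$. By the Cauchy--Schwarz inequality, $\abs{b_\infty(f,f)}\le C'\norm f^2$. Item~\ref{it:a} follows from \eqref{eq:skew} and Lemma~\ref{lem:ext}. Item~\ref{it:c} is the result of Section~\ref{sec:cheb} with $\K=\K_{\Om,D}$.

\section{Conclusion}
\label{sec:conclusion}

On every bounded convex planar domain, the universal back-projection of the data determines $f\in L^2(\Om)$, with the two-sided estimate \eqref{eq:stab}. The series \eqref{eq:series} removes the error term of \cite{Hal13} at a rate that is independent of the shape and the smoothness of the domain, and of the support of $f$.

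Two questions remain open. First, we have only shown that
\[
\frac14\le\sup_\Om\norm{\K_\Om}\le\pi ,
\]
and we do not claim that either bound is sharp. If the supremum were less than one, then the plain Neumann series $\sum_n\K_\Om^n\Bo_\Om f$ would always converge. Second, for $d\ge3$ the bound behind Theorem~\ref{thm:dim} deteriorates as the support approaches the boundary. We do not know whether a bound on all of $L^2(\Om)$, depending only on $d$, holds in that case.

\end{document}
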